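\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,mathptmx}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\bTMF}{\mathbf{TMF}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\lin}{\mathbf{lin}}
\newcommand{\gl}{\mathbf{gl}_1}
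\newcommand{\Ell}{\mathcal{E}ll}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{T-Duality, Gerbes and Topological Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a T-duality theorem for twisted topological modular forms. In this setting the dual of a circle bundle with a flux of degree four is a $U(1)$-gerbe with a flux of degree four, and the characteristic class of each side is the fibre integral of the flux on the other. We construct an {\em elliptic Hori map} between their twisted $\TMF$-cohomologies and show that it is an isomorphism. The result is integral and holds over any base. It extends to torus bundles of any rank and monodromy, for which we determine when a dual exists. As applications, we compute the $\TMF$-cohomology of every $U(1)$-gerbe, an integral counterpart of the twisted Jacobi forms of Han and Mathai, and we identify the anomaly of their Witten gerbe modules with a T-dual circle bundle and its flux.
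\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Topological T-duality pairs a circle bundle $Z\to X$ carrying a flux $H\in H^3(Z;\Z)$ with a second such bundle $(\hat Z,\hat H)$. Its central theorem, due to Bouwknegt, Evslin and Mathai \cite{BEM}, is that the Hori map gives an isomorphism
\begin{equation}\label{classical}
K^{*}(Z,H)\cong K^{*-1}(\hat Z,\hat H).
\end{equation}
See \cite{BS,BRS,Bar} for torus bundles and \cite{LSW} for sphere bundles. Elliptic cohomology is expected to play for strings the role that $K$-theory plays for particles. One would therefore like to have \eqref{classical} in elliptic cohomology, and in its universal form, the theory $\TMF$ of topological modular forms.

Han and Mathai \cite{HM} studied this problem on the level of differential forms. They considered series $\sum_m\omega_m(\tau)y^m$ in which $\omega_m$ is $(d+mH)$-closed and the sum is a Jacobi form of index $0$. They defined a graded Hori map on such series and showed that its composite with the dual map is the Euler operator $-y\,\partial/\partial y$. Their main examples come from Witten gerbe modules, subject to an anomaly condition.

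These series have a natural integral counterpart. Let $\T=U(1)$, and let $\cG_H$ be the $\T$-gerbe with class $H$, a stack whose fibres are $\B\T=[\pt/\T]$. Over a compact base its $K$-theory is the sum over $m$ of the $mH$-twisted $K$-theories, and $y$ is the coordinate on the multiplicative group. Equivariant elliptic cohomology \cite{Lur,GM} replaces this group by the universal elliptic curve, on which Jacobi forms live, and produces groups $\TMF^*(\cG_H)$. However, for a classical T-dual pair the groups $\TMF^*(\cG_H)$ and $\TMF^*(\cG_{\hat H})$ can have different ranks (Corollary \ref{nogo}). An isomorphism like \eqref{classical} must involve a different notion of dual.

The degrees suggest which one. The twists of $\TMF$ are classes of degree four \cite{ABG}, so the kernel of a Hori map should be a class of degree three on a product of two fibres. There is no such class on $S^1\times S^1$, but there is a canonical one on $S^1\times B\T$. Accordingly, we pair a circle bundle $\pi:Z\to X$ carrying a flux $G\in H^4(Z;\Z)$ with a gerbe $\hat\pi:\cG_H\to X$ carrying a flux $\hat G$ of degree four that vanishes on the fibres. Up to orientation conventions,
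\begin{equation}\label{exchange}
H=\pi_*G,\qquad c_1(Z)=\hat\pi_*\hat G .
\end{equation}
Each side determines the other. We define the twisted cohomology of the gerbe and the {\bf elliptic Hori map}, and we prove that this map is an isomorphism
\begin{equation}\label{intro-main}
\ET:\ \TMF^{*}(Z,G)\ \xrightarrow{\ \cong\ }\ \TMF^{*-1}(\cG_H,\hat G).
\end{equation}
The left side is the usual twisted $\TMF$ of Ando, Blumberg and Gepner. No prime is inverted and $X$ is any space. The same holds for torus bundles of any rank and monodromy whose flux has at most one leg along the fibres, and this is exactly the condition for a dual to exist. These results are Theorems \ref{existence} and \ref{main}.

The case $\hat G=0$ compares two theories that were defined independently of each other. It gives an exact sequence
\[
\cdots\to\TMF^k(X)\xrightarrow{\,1-[H]\,}\TMF^k(X)\xrightarrow{\ \hat\pi^*\ }\TMF^k(\cG_H)\to\TMF^{k+1}(X)\to\cdots
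\]
for every gerbe, where $[H]$ is the unit attached to $H$ by the string orientation (Theorem \ref{gysin}). The duality also explains the anomaly condition of \cite{HM}. The two anomalies of a gerbe module pair are the Chern class and the flux of a T-dual circle bundle (Theorem \ref{witten}).

In physics, \eqref{exchange} is the reduction of the four-form of M-theory to the fields of type IIA theory \cite{DMW}, and the exchange of a circle with a gauge field is the duality between the membrane and the D2-brane \cite{Tow}. Kriz and Sati \cite{KS} proposed that this reduction should be studied in elliptic cohomology. To our knowledge, \eqref{intro-main} is the first T-duality isomorphism for twisted $\TMF$. The closest results we know are the following. When $X$ is a point, \eqref{intro-main} reduces to the computation $\bTMF(\B\T)\simeq\TMF\oplus\Sigma\TMF$ of Gepner and Meier \cite{GM}, which we use. The chromatic Fourier transform \cite{HL,BCSY} is an analogous duality for $\pi$-finite fibres after $K(n)$-localization. Degree four twists of equivariant elliptic cohomology, and their relation to the string orientation and to the self-duality of elliptic curves, were outlined by Lurie \cite[\S5]{Lur}; see also \cite{LY,GKMP}.

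The difficulty in passing from a point to a general base is coherence. The structure group of a gerbe is $B\T$, so the twists and the Hori kernel must be compatible with the action of $B\T$ to all orders. We obtain this from Bott periodicity and the fact that elliptic cohomology does not distinguish $\B U(n)$ from $\B\T$. We do not treat fluxes that are nonzero on the fibres of the gerbe, which correspond to Jacobi forms of nonzero index.

Section \ref{review} recalls equivariant $\TMF$. Section \ref{flux} defines the twisted cohomology of gerbes, Section \ref{duality} proves the duality, and Section \ref{applications} gives the applications. Appendix \ref{unitary} contains the statement about $U(n)$, and Appendix \ref{compare} identifies our twist on ordinary spaces with that of \cite{ABG}.

\section{Review of equivariant topological modular forms}\label{review}

All categories, limits and colimits are $\infty$-categorical. We write $\Map$ for mapping spaces and $\map$ for mapping spectra.

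Let $\mathrm{Glo}$ be the global orbit category of the stacks $\B A$, for $A$ a compact abelian Lie group. One has $\Map(\B A,\B A')\simeq\Hom(A,A')\times BA'$, and $\B A\mapsto BA$ embeds $\mathrm{Glo}$ fully faithfully in spaces. A {\bf global space} is a presheaf of spaces on $\mathrm{Glo}$. Ordinary spaces are the constant presheaves. A space $Y$ with an action of a compact Lie group $K$ defines a global space $Y\mm K$, and $\B K=\pt\mm K$.

Let $\E\to\cM$ be the universal oriented spectral elliptic curve, so that $\TMF=\Gamma(\cM,\cO)$, and put $\E_A=\Hom(\hat A,\E)$. Following \cite{GM}, set
\[
\bTMF(\B A)=\Gamma(\E_A,\cO),\qquad \bTMF(Y)=\lim_{\B A\to Y}\bTMF(\B A).
\]
A {\bf chart} is an \'etale map $\Spec R\to\cM$ with $R$ even and $2$-periodic. The ring $R_0=\pi_0R$ is smooth over $\Z$ and carries a classical elliptic curve $C$. Restricting $\E$ to a chart gives a theory $\bR(Y)$ in the same way. If $R^\bullet$ is the \v Cech nerve of a chart covering $\cM$, then $\bTMF(Y)=\Tot\bR^\bullet(Y)$.

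\begin{theorem}[\cite{GM,GLP}; see also {\cite[Theorem A]{LMN}}]\label{input}
The following hold over $\cM$ and over each chart.

(i) For each torus $T$ there is an exact symmetric monoidal contravariant functor $\Ell_T$ from compact genuine $T$-spectra to quasi-coherent sheaves on $\E_T$. It is natural in $\B T$ and sends $T/A_+$ to the direct image of $\cO_{\E_A}$.

(ii) The theory is represented by a global $E_\infty$-ring, whose underlying $T$-spectrum represents $\Gamma\Ell_T$. In particular there are $E_\infty$-maps $\mathbb S^A\to\bTMF(\B A)$, natural in $\B A$, where $\mathbb S^A$ is the endomorphism ring of the genuine $A$-sphere.

(iii) {\rm\cite[Theorem 1.1]{GM}} The unit and the dimension shifting transfer give an equivalence $R\oplus\Sigma R\to\bR(\B\T)$.
\end{theorem}

By (i), for a nonzero character $\chi$ the sheaf $\Ell_T(S^\chi)$ is even, and its $\pi_0$ is the ideal of the divisor $\chi=0$. Since $\E_A$ is flat and proper over a chart, $\bR(\B A)$ is a perfect $R$-module, and
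\begin{equation}\label{kunneth}
\bR(Y\times\B A)\simeq\bR(Y)\otimes_R\bR(\B A).
\end{equation}
Indeed, this is the K\"unneth formula for schemes when $Y=\B A'$, and both sides take colimits in $Y$ to limits.

We also need the following statement. It is a consequence of a description of the elliptic cohomology of $\B U(n)$ that is attributed to Gepner and Meier in \cite{LY}. We give a proof in Appendix \ref{unitary}.

\begin{lemma}\label{det}
For $n_1,\dots,n_k\geq1$ the determinants induce an equivalence
\[
\bTMF(\B\T^k)\longrightarrow\bTMF\big(\B U(n_1)\times\dots\times\B U(n_k)\big).
\]
\end{lemma}

\section{Fluxes on gerbes}\label{flux}

We use four presheaves of connective spectra on $\mathrm{Glo}$. Their values on $\B A$ are as follows.
\begin{itemize}
\item $\gl(\B A)$ is the spectrum of units of $\bTMF(\B A)$.
\item $\ku(\B A)\simeq\bigoplus_{\chi\in\hat A}ku$ is the group completion of the topological groupoid of finite dimensional unitary representations of $A$.
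\item $\lin(\B A)$ is the spectrum of the topological Picard groupoid of $\Z$-graded Hermitian lines with $A$-action, with the Koszul sign rule.
\item $\bP(\B A)$ is the spectrum of lines of degree zero.
\end{itemize}
The graded determinant is a map $\det:\ku\to\lin$. The first Chern class gives
\begin{equation}\label{chern}
\bP(\B A)\simeq\tau_{\geq0}\map(BA_+,\Sigma^2H\Z).
\end{equation}

The functor $V\mapsto S^V$, from representations to invertible $A$-spectra, is symmetric monoidal and natural in $\B A$. After group completion it gives a map $\tau_{\geq1}\ku(\B A)\to\Sigma gl_1\mathbb S^A$. The Bott element $\beta$ identifies $\Sigma^2\ku$ with $\tau_{\geq1}\ku$. Composing with the map of Theorem \ref{input}(ii), we obtain the {\bf Thom twist}
\[
J:\Sigma^2\ku\longrightarrow\Sigma\gl .
\]

\begin{theorem}\label{factor}
The map $J$ factors as $\Phi\circ\Sigma^2\det$ for a map $\Phi:\Sigma^2\lin\to\Sigma\gl$, and the space of such factorizations is contractible.
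\end{theorem}

\begin{proof}
Consider the commutative monoids in global spaces
\[
\mathbf V=\coprod_{n\geq0}\B U(n),\qquad \mathbf L=\pt\sqcup\coprod_{n\geq1}\B\T .
\]
Here $\mathbf V$ consists of representations, and $\mathbf L$ consists of graded lines of positive degree with a unit adjoined. The determinant is a monoid map $\mathbf V\to\mathbf L$. Its objectwise group completion is $\ku\to\lin$.

Let $W$ be the grouplike monoid $\B A\mapsto\Omega GL_1\bTMF(\B A)$. A map $\Sigma^2\ku\to\Sigma\gl$ is the same as a monoid map $\mathbf V\to W$, and similarly for $\lin$ and $\mathbf L$. View commutative monoids as functors on finite pointed sets. Then the space of monoid maps $\mathbf V\to W$ is a limit of the spaces
\[
\Map(\mathbf V^k,W^l)=\big(\Omega GL_1\bTMF(\mathbf V^k)\big)^l ,
\]
and the same holds for $\mathbf L$. By Lemma \ref{det}, $\bTMF(\mathbf L^k)\to\bTMF(\mathbf V^k)$ is an equivalence for every $k$. So restriction along $\mathbf V\to\mathbf L$ is an equivalence on spaces of monoid maps to $W$.
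\end{proof}

Let
\[
\phi:\Sigma^2\bP\longrightarrow\Sigma\gl
\]
be the restriction of $\Phi$. Its value on the point is a map $\Sigma^4H\Z\to\Sigma gl_1\TMF$.

\begin{theorem}\label{abg}
The value of $\phi$ on the point is homotopic, as a map of spectra, to the twist that is associated in \cite{ABG} with the string orientation of \cite{AHR}.
\end{theorem}

This is proved in Appendix \ref{compare}. It identifies the left side of \eqref{intro-main} with the standard theory and is not otherwise used.

Write $K_4=K(\Z,4)$. A {\bf gerbe} of rank $n\geq0$ on a space $X$ is a functor $x\mapsto\cG_x$ from $X$ to $\mathrm{Glo}$ whose values are equivalent to $\B\T^n$. Equivalently, it is a fibration $\hat\pi:|\cG|\to X$ with fibre $K(\Z^n,2)$. It is classified by the local system $\pi_2|\cG_x|$ and a class in $H^3(X;\pi_2|\cG_x|)$. We also write $\cG$ for the global space $\colim_x\cG_x$. A {\bf flux} on $\cG$ is a map $\hat G:|\cG|\to K_4$ that is nullhomotopic on each fibre.

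As $H^3(B\T^n;\Z)=0$, formula \eqref{chern} identifies $\Omega^\infty\Sigma^2\bP(\cG_x)$ with the identity component of $\Map(|\cG_x|,K_4)$. So $\phi$ takes the restriction $\hat G_x$ to a free $\bTMF(\cG_x)$-module $\cL(\hat G_x)$ of rank one, functorially in $x$. For a local system $N$ of $\TMF$-modules on $X$, define the {\bf twisted cohomology of the gerbe} by
\begin{equation}\label{def}
\TMF(\cG,\hat G;N)=\lim_{x\in X}\ \cL(\hat G_x)\otimes_{\TMF}N_x .
\end{equation}
We omit $N$ when it is the constant system $\TMF$, and write $\TMF^k$ for $\pi_{-k}$.

For $\hat G=0$ this is the Gepner--Meier cohomology $\bTMF(\cG)$. For $n=0$ the gerbe is the space $X$ itself, and by Theorem \ref{abg} we recover the twisted $\TMF$ of \cite{ABG}, up to the convention for the sign of the flux. If $\hat G_x$ is constant with value $a\in K_4$, the naturality of $\phi$ gives
\begin{equation}\label{constant}
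\cL(\hat G_x)\simeq\cL(a)\otimes_{\TMF}\bTMF(\cG_x).
\end{equation}

We finish the section with one computation. For a representation $V$ of $A$, let $\rho(V)\in\pi_1\bTMF(\B A)$ be the class $J(\beta V)$. It is represented by the loop of scalar multiplications $t:S^V\to S^V$, $t\in S^1$. Let $L$ be the standard character of $\T$.

\begin{lemma}\label{transfer}
Up to sign, $\rho(L)$ is the image of $1$ under the dimension shifting transfer.
\end{lemma}

\begin{proof}
We work in $\T$-equivariant stable homotopy. The class $\rho(L)$ is the difference of two maps $S^1_+\wedge S^L\to S^L$, scalar multiplication and the projection. They agree on $S^1_+\wedge S^0$ and on $\{1\}_+\wedge S^L$. Since $S^L/S^0=\Sigma\T_+$, the difference factors as
\[
S^1\wedge S^L\longrightarrow S^1\wedge\Sigma\T_+\xrightarrow{\ d\ }S^L ,
\]
where the first map is the Pontryagin--Thom collapse of $\T\subset L$. The class of $d$ lies in $\pi_2^s(S^2)=\Z$. It is the difference of the degrees of the maps $(t,r)\mapsto tr$ and $(t,r)\mapsto r$ from $S^1\times[0,\infty]$ to $S^2$, so it is $\pm1$. When $d$ is a generator, the displayed composite is, up to sign, the definition of the transfer.
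\end{proof}

\section{T-dual pairs and the elliptic Hori map}\label{duality}

Let $\pi:Z\to X$ be an {\bf affine torus bundle} of rank $n$, that is, a $\T^n$-bundle with structure group $\T^n\rtimes GL_n(\Z)$. Every fibration with fibre $K(\Z^n,1)$ is equivalent to such a bundle. The vertical tangent bundle is pulled back from the flat bundle $\ft=H_1(Z_x;\mathbb R)$ on $X$. Let $G:Z\to K_4$ be a map, and let $(\cG,\hat G)$ be a gerbe of rank $n$ with flux on $X$. Denote the two projections by
\[
Z\xleftarrow{\ p\ }Z\times_X\cG\xrightarrow{\ \hat p\ }\cG .
\]

Suppose that $u:p^*G\simeq\hat p^*\hat G$ is a homotopy on $Z\times_X|\cG|$. Then $G$ is null on each fibre $Z_x$. After nullhomotopies of $G_x$ and $\hat G_x$ are chosen, $u$ defines a class in
\begin{equation}\label{h3}
H^3(Z_x\times|\cG_x|)=H^3(Z_x)\ \oplus\ H^1(Z_x)\otimes H^2(|\cG_x|).
\end{equation}
The second component does not depend on the choices. We call $u$ a {\bf T-duality} if, for every $x$, this component is a perfect pairing between $H_1(Z_x)$ and $H_2(|\cG_x|)$. The definition is modelled on the T-duality triples of \cite{BRS}.

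Put $\mathcal A_x=\Omega^\infty\tau_{\geq3}\map(Z_{x+},\Sigma^4H\Z)$. This space has $\pi_3=H^1(Z_x)$, $\pi_4=\Z$ and no other homotopy. We say that $G$ has {\bf at most one leg} if the section $x\mapsto G_x\in\Map(Z_x,K_4)$ lifts to $\mathcal A_x$. This means that $[G]$ lies in the step $F^3H^4(Z;\Z)$ of the Leray--Serre filtration. It is automatic when $n=1$.

\begin{theorem}\label{existence}
(i) Every gerbe with flux has a T-dual $(Z,G)$, unique up to equivalence.

(ii) A pair $(Z,G)$ has a T-dual if and only if $G$ has at most one leg. If $n=1$, the dual exists and is unique up to equivalence.

(iii) Up to sign, the characteristic class of $Z$ is the image of $\hat G$ in $H^2(X;H^2(|\cG_x|))$, and that of $\cG$ is the image in $H^3(X;H^1(Z_x))$ of a lift of $G$. For principal circle bundles this is \eqref{exchange}.
\end{theorem}

\begin{proof}
(i) Let $Z_x$ be the fibre over $\hat G_x$ of the inclusion of constant maps $K_4\to\Map(|\cG_x|,K_4)$. It is a torsor under $\Map_*(|\cG_x|,K(\Z,3))=K(H^2(|\cG_x|),1)$. A point $z$ of it consists of a point $G(z)\in K_4$ and a path $u(z)$ from the constant map $G(z)$ to $\hat G_x$. This defines $(Z,G,u)$, and the pairing in \eqref{h3} is the tautological one. Any other T-dual maps to this one by the universal property of the fibre. That map is an isomorphism on $\pi_1$ of the fibres, because its pairing is perfect, so it is an equivalence.

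(ii) Given a lift $g$ of $G$, let $|\cG_x|$ be the fibre of $K_4\to\mathcal A_x$ over $g_x$. It is a $K(H^1(Z_x),2)$. It comes with $\hat G$ and $u$ as in (i), and the pairing is again tautological. If $n=1$, then $\mathcal A_x=\Map(Z_x,K_4)$, and uniqueness follows as in (i).

Conversely, let a T-duality be given. Constant maps lift to $\mathcal A_x$, so $u$ gives a map from $|\cG_x|$ to the space of lifts of $G_x$. That space is $1$-truncated, with $\pi_0\cong H^3(Z_x)$ and $\pi_1=H^2(Z_x)$. Since $|\cG_x|$ is simply connected, the map factors uniquely through a point. This gives a lift of $G_x$, functorially in $x$. The pair $(\hat G,u)$ then maps $|\cG_x|$ to the fibre constructed from this lift, and the map is an equivalence since the pairing is perfect.

(iii) The quotient of the identity component of $\Map(|\cG_x|,K_4)$ by $K_4$ is $K(H^2(|\cG_x|),2)$, and $Z_x$ is the space of nullhomotopies of the image of $\hat G_x$ in it. Likewise $|\cG_x|$ is the space of nullhomotopies of the image of $g_x$ in $\mathcal A_x/K_4=K(H^1(Z_x),3)$.
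\end{proof}

The correspondence space $Z\times_X\cG$ is a gerbe on $Z$, so \eqref{def} applies to it. For a local system $M$ of spectra on $Z_x$, Atiyah duality gives an equivalence
\begin{equation}\label{atiyah}
\lim_{Z_x}\,(S^{\ft_x}\otimes M)\simeq\colim_{Z_x}M ,
\end{equation}
natural in $M$ and in $x$ \cite{MS}. When $M$ is constant the right side maps to $M$. Taking the limit over $X$ defines the integration map $\hat p_*$. The {\bf elliptic Hori map} of a T-duality $u$ is
\[
\ET=\hat p_*\circ u\circ p^*:\ \TMF(Z,G;S^{\ft}\otimes N)\longrightarrow\TMF(\cG,\hat G;N).
\]

\begin{theorem}\label{main}
Let $(Z,G)$ and $(\cG,\hat G)$ be T-dual over a space $X$, and let $N$ be any local system of $\TMF$-modules on $X$. Then $\ET$ is an equivalence of $\TMF(X)$-modules. In particular, if $Z$ is a principal $\T^n$-bundle, then
\[
\ET:\ \TMF^{k}(Z,G)\xrightarrow{\ \cong\ }\TMF^{k-n}(\cG,\hat G)\qquad\text{for all }k\in\Z .
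\]
\end{theorem}

\begin{proof}
For $z\in Z_x$, formula \eqref{constant} and the path $u(z)$ give a map
\[
\cL(G(z))\longrightarrow\cL(G(z))\otimes_{\TMF}\bTMF(\cG_x)\xrightarrow{\ u(z)\ }\cL(\hat G_x).
\]
These maps assemble to
\[
\ET_x:\ \colim_{z\in Z_x}\cL(G(z))\longrightarrow\cL(\hat G_x).
\]
By the naturality of \eqref{atiyah}, $\ET$ is the limit over $X$ of the maps $\ET_x\otimes N_x$. (For this way of viewing the Hori map in $K$-theory, see \cite{Wes}.) So $\ET$ is $\TMF(X)$-linear, and it suffices to show that each $\ET_x$ is an equivalence.

Fix $x$ and choose nullhomotopies of $G_x$ and $\hat G_x$. By changing the first, we can remove the component of $u$ in $H^3(Z_x)$. As the pairing is perfect, we can identify $Z_x$ with $(S^1)^n$ and $\cG_x$ with $\B\T^n$ so that $u=\sum_it_i\times x_i$, where $t_i$ and $x_i$ are the standard generators. Then $\ET_x$ is the $\TMF$-linear extension of
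\[
(S^1)^n\xrightarrow{\ u\ }\Map(B\T^n,K(\Z,3))=\Omega^\infty\Sigma\bP(\B\T^n)\xrightarrow{\ \Omega\phi\ }GL_1\bTMF(\B\T^n).
\]
Since $\phi$ is a natural map of spectra, this composite is the product of $n$ loops. The $i$th loop is the pullback, along the $i$th projection, of the class $\lambda\in\pi_1\bTMF(\B\T)$ obtained by applying $\phi$ to $L\in\pi_0\bP(\B\T)$. Hence $\ET_x$ is the external product of $n$ copies of
\[
(1,\lambda):\ \TMF\otimes S^1_+=\TMF\oplus\Sigma\TMF\longrightarrow\bTMF(\B\T).
\]

The line $L$, placed in degree zero, is the determinant of $L-\C$. Theorem \ref{factor} therefore gives $\lambda=\rho(L)-\rho(\C)$. The class $\rho(\C)$ is pulled back from the point, so it is a multiple of $1$. By Lemma \ref{transfer}, $(1,\lambda)$ differs from the map given by the unit and the transfer by an invertible triangular matrix. By Theorem \ref{input}(iii) and \eqref{kunneth}, the external product
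\[
R\otimes(S^1)^n_+\longrightarrow\bR(\B\T^n)
\]
is an equivalence on every chart. Totalization over $R^\bullet$ commutes with tensoring by a finite complex, so $\ET_x$ is an equivalence.
\end{proof}

\begin{remark}
The choice of $N$ gives the same theorem for every $\TMF$-module, including the elliptic cohomology theories with level structure. Since $X$ is arbitrary, the theorem also applies to any circle action on a space $Z$, with or without fixed points, by taking for $X$ the Borel construction. It is essential that the gerbe is treated as a stack. With $|\cG|$ in place of $\cG$ the statement fails over a point, because $\TMF(B\T)$ has infinite rank.
\end{remark}

\section{Gerbes and Witten gerbe modules}\label{applications}

In this section $\cG_H$ is the $\T$-gerbe on $X$ with class $H\in H^3(X;\Z)$.

\subsection{Vanishing flux}
Let $[H]\in\TMF^0(X)^\times$ be the composite of $H:X\to K(\Z,3)$ with $\Omega\phi:K(\Z,3)\to GL_1\TMF$. It satisfies $[H+H']=[H][H']$. Let $t$ be the generator of $H^1(S^1;\Z)$.

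\begin{theorem}\label{gysin}
There is an isomorphism $\TMF^k(\cG_H)\cong\TMF^{k+1}(X\times S^1,H\times t)$, and a cofibre sequence
\[
\TMF(X)\xrightarrow{\ 1-[H]\ }\TMF(X)\xrightarrow{\ \hat\pi^*\ }\bTMF(\cG_H).
\]
\end{theorem}

\begin{proof}
For $\hat G=0$, the circle bundle of Theorem \ref{existence}(i) has a section along which $G$ is zero and $u$ is the constant path. So $Z=X\times S^1$, and $G=H\times t$ for a suitable orientation, by Theorem \ref{existence}(iii). Now apply Theorem \ref{main}. The local system $\cL(G)$ on $\{x\}\times S^1$ has monodromy $[H](x)$, so its colimit is the cofibre of $1-[H](x)$, functorially in $x$. Along the section, $\ET_x$ is the unit map of $\bTMF(\cG_x)$.
\end{proof}

For example, let $H$ be $k$ times the generator of $H^3(S^3;\Z)$. By Theorem \ref{factor}, the map induced by $\phi$ on $\pi_4$ is the $J$-homomorphism $\pi_4BSU\to\pi_3\TMF$. It sends a generator to a generator $\nu$ of the image of $\pi_3^s=\Z/24$. Thus
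\[
\bTMF(\cG_H)\simeq\TMF\ \oplus\ \Sigma^{-2}\TMF\ \oplus\ \Sigma^{-3}\TMF/k\nu .
\]

\begin{corollary}\label{nogo}
If $X$ is a finite complex, then $\TMF^*(\cG_H)\otimes\Q$ is free over $\pi_*\TMF\otimes\Q$ of rank $2\dim H^*(X;\Q)$. In particular, there are T-dual pairs $(Z,H)$, $(\hat Z,\hat H)$ in the sense of \cite{BEM} for which the modules $\TMF^*(\cG_H)$ and $\TMF^*(\cG_{\hat H})$ are not isomorphic, even after a shift.
\end{corollary}

\begin{proof}
Rationally $K(\Z,3)$ is $S^3$ and $\pi_3\TMF$ vanishes, so $[H]=1$ rationally. The first claim follows from Theorem \ref{gysin}. The Hopf bundle $S^3\to S^2$ with zero flux is dual to $S^2\times S^1$ with one unit of flux, and the ranks are $4$ and $8$.
\end{proof}

\subsection{Gerbe modules}
The spectrum $\ku(\cG_{H,x})=\bigoplus_m ku\cdot y^m$ splits by weight. The summands of weight one form the local system that defines connective $H$-twisted $K$-theory. A gerbe module pair $(E,E')$ as in \cite{BCMMS,HM} represents a twisted $K$-class of virtual rank zero. We regard such a class as a section of the connected cover of this local system, and so as a map
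\[
\xi:\cG_H\longrightarrow\Omega^\infty\Sigma^2\ku .
\]
Put $\TMF(\cG_H,\xi)=\lim_xJ(\xi_x)$. This is the cohomology of the gerbe twisted by the Thom spectrum of $\xi$.

The class $\xi$ also defines an ordinary virtual bundle on $|\cG_H|$, with Chern classes $c_1(\xi)$ and $c_2(\xi)$. The rank map $\Sigma^2\ku\to\Sigma^2H\Z$ takes values in a constant presheaf. So it takes $\xi$ to a line bundle $D$ on $X$, and $c_1(\xi)=\hat\pi^*c_1(D)$.

\begin{theorem}\label{witten}
The class $-c_2(\xi)$ is represented by a flux $\hat G_\xi$ on $\cG_H$, whose T-dual is the circle bundle $S(D)$ with a flux $G_\xi$. There is an isomorphism
\[
\TMF^k(\cG_H,\xi)\cong\TMF^{k+1}(S(D),G_\xi).
\]
If $c_1(\xi)=0$ and $c_2(\xi)=0$, there is a Thom isomorphism $\TMF(\cG_H,\xi)\simeq\bTMF(\cG_H)$.
\end{theorem}

\begin{proof}
View $D-1$ as a map $X\to BU=\Omega^\infty\Sigma^2ku$, pulled back to $\cG_H$. The difference $\xi'=\xi-(D-1)$ has trivial image in $\Sigma^2H\Z$. So $\Sigma^2\det$ takes it to a map $\hat G_\xi:\cG_H\to\Omega^\infty\Sigma^2\bP$, which is a flux. Theorem \ref{factor} gives
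\begin{equation}\label{split}
J(\xi_x)\simeq\cL(\hat G_{\xi,x})\otimes_{\TMF}J(D_x-1),
\end{equation}
functorially in $x$. On the point, $\Sigma^2\det$ restricts to the map $bsu\to\Sigma^4H\Z$ given by $-c_2$. Hence $[\hat G_\xi]=-c_2(\xi')=-c_2(\xi)$.

The image of $\hat G_\xi$ in $H^2(X;\Z)$ is obtained by applying to $\xi'$ the double suspension of the map $\ku(\B\T)\to H\Z$ that records the weight of the determinant. This map is the rank on the summand of weight one, and is zero on the summand of weight zero. So the image is $c_1(D)$, and the dual bundle is $S(D)$ by Theorem \ref{existence}(iii).

Apply Theorem \ref{main} with $N=J(D-1)$. This local system becomes trivial on $S(D)$, which gives the isomorphism. If both Chern classes vanish, then $D$ and $\hat G_\xi$ are trivial, and \eqref{split} gives the last claim.
\end{proof}

\begin{remark}
In \cite{HM}, the Witten gerbe modules of $(E,E')$ give Jacobi forms when $Ch_H^{[2]}(E,E')$ and $Ch_H^{[4]}(E,E')$ vanish. These are the de Rham counterparts of the conditions $c_1(\xi)=0$ and $c_2(\xi)=0$. Theorem \ref{witten} describes the theory whether or not the anomalies vanish. The first anomaly is the Chern class of the dual circle bundle, and the second is dual to its flux.
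\end{remark}

\appendix

\section{The unitary groups}\label{unitary}

\begin{proof}[Proof of Lemma \ref{det}]
It is enough to work over a chart. By \eqref{kunneth}, a map that induces an equivalence on $\bR$ still does so after taking the product with $\B A$, and hence with any global space. So we may take $k=1$.

Let $P=C^n/\Sigma_n$ be the scheme of effective relative divisors of degree $n$ on $C$. The quotient map $q:C^n\to P$ is finite locally free of degree $n!$, and the sum map $s:P\to C$ is a projective bundle. A representation of $A$ of dimension $n$ is a sum of characters, and so defines a map $\Hom(\hat A,C)\to P$. For a global space $Y$ over $\B U(n)$ and an open set $U\subset P$, put
\[
\cF_Y(U)=\lim_{\B A\to Y}\Gamma(\E_A|_U,\cO).
\]
This is a Zariski sheaf in $U$, it takes colimits in $Y$ to limits, and $\cF_Y(P)=\bR(Y)$. Let $T$ be the diagonal torus. For a finite $T$-complex $K$ we have
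\[
\cF_{K\mm T}(U)=\Gamma(q^{-1}U,\Ell_T(K_+)),
\]
because this holds on orbits.

Let $F=U(n)/T$. Representations of abelian groups are diagonalizable, so $\B T\to\B U(n)$ is an effective epimorphism. Its \v Cech nerve is $F^\bullet\mm T$, and therefore
\begin{equation}\label{tot}
\cF_{\B U(n)}(U)=\Tot\cF_{F^\bullet\mm T}(U).
\end{equation}
Let $U$ be affine. Put $B_0=\cO_P(U)$, $B=\cO(q^{-1}U)$ and $M^k=\pi_0\cF_{F^k\mm T}(U)$, so that $M^0=B$.

Choose a generic $T$-invariant height function on $F$. Its critical points are the fixed points $w\in\Sigma_n$. Equivariant Morse theory \cite{Was} filters $F$ with quotients $S^{V_w}$, where $V_w$ is a sum of roots. Each root, up to sign, occurs for exactly half of the $w$. It follows that $\cF_{F\mm T}(U)$ is even and that $M^1$ is a projective $B$-module of rank $n!$. The restriction to fixed points $M^1\to\prod_wB$ is triangular, and its diagonal entries are the inclusions of the ideals $\pi_0\Ell_T(S^{V_w})$. So it is injective, and its determinant has divisor $\frac{n!}{2}\Delta$, where $\Delta=\sum_{i<j}\{x_i=x_j\}$.

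The two cofaces $B\to M^1$ restrict to $b\mapsto(b)_w$ and $b\mapsto(wb)_w$. They therefore agree on $B_0$ and define a map
\[
\gamma:B\otimes_{B_0}B\longrightarrow M^1 .
\]
The composite to $\prod_wB$ is an isomorphism away from $\Delta$, where $\Sigma_n$ acts freely. At a generic point of $\Delta$ the residue characteristic is zero and the inertia group has order two. There the matrix of the composite consists, \'etale locally, of $n!/2$ blocks $\left(\begin{smallmatrix}1&\varpi\\1&-\varpi\end{smallmatrix}\right)$, with $\varpi$ a uniformizer. So its determinant also has divisor $\frac{n!}{2}\Delta$. Since $B$ is regular, $\gamma$ is an isomorphism.

As $\Ell_T$ is monoidal and $M^1$ is flat, all terms in \eqref{tot} are even, and $M^k=(M^1)^{\otimes_Bk}=B^{\otimes_{B_0}(k+1)}$. Thus $M^\bullet$ is the Amitsur complex of the faithfully flat map $B_0\to B$. The spectral sequence of \eqref{tot} collapses and gives
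\[
\pi_*\cF_{\B U(n)}(U)=\cO_P(U)\otimes_{R_0}\pi_*R\ \subset\ \pi_*\cF_{\B T}(U).
\]

Now let $U'\subset C$ be affine. The structure sheaf of the projective bundle $s^{-1}U'$ has no higher cohomology, and its sections are $\cO_C(U')$. A finite affine cover of $s^{-1}U'$ then gives
\[
\pi_*\cF_{\B U(n)}(s^{-1}U')=\cO_C(U')\otimes_{R_0}\pi_*R=\pi_*\Gamma(\E|_{U'},\cO).
\]
Restriction to $T$ shows that this isomorphism is induced by the determinant. Gluing over a finite affine cover of $C$ completes the proof.
\end{proof}

\section{Comparison with the Ando--Blumberg--Gepner twist}\label{compare}

Let $\sigma:MString\to\TMF$ be an $E_\infty$-map refining the sigma orientation of \cite{AHS}, such as the one constructed in \cite{AHR}. It amounts to a nullhomotopy of $bstring\to bspin\to\Sigma gl_1\TMF$. It therefore induces a map $\phi_\sigma$ from the cofibre $\Sigma^4H\Z$ of the first arrow, and this is the twist of \cite{ABG}. We identify $\pi_4bsu$ with $\pi_4bspin$ by realification.

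We use the following known facts, at each prime $p$.
\begin{enumerate}
\item[(a)] For an $E(2)$-local $E_\infty$-ring $R$, the fibre of $gl_1R\to L_2gl_1R$ has no homotopy in degrees above $2$ \cite[Theorem 4.11]{AHR}.
\item[(b)] $L_{K(2)}gl_1R\simeq L_{K(2)}R$, by the theorem of Bousfield and Kuhn \cite{Kuhn}.
\item[(c)] The space $K(\Z,3)$ is $K(1)$-acyclic and has even $K(2)$-homology \cite{RW,HL}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{abg}]
On the point, both $\phi$ and $\phi_\sigma$ extend $J|_{bsu}$ along the map $bsu\to\Sigma^4H\Z$, whose fibre is $bu\langle6\rangle$. So they come from two $E_\infty$-orientations $\sigma',\sigma:MU\langle6\rangle\to\TMF$. These differ by a map $\epsilon:bu\langle6\rangle\to gl_1\TMF$. The difference of $\phi$ and $\phi_\sigma$ is the suspension of
\[
\delta:\Sigma^3H\Z\longrightarrow bu\langle6\rangle\xrightarrow{\ \epsilon\ }gl_1\TMF .
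\]
We show in three steps that $\delta$ is null.

{\em Step 1. On a chart $R$, the unit $\epsilon\in R^0(BU\langle6\rangle)$ equals $1$.} This unit is the ratio of the two Thom classes. The module $R_0BU\langle6\rangle$ is free \cite{AHS} and $R_0$ is torsion free, so we may compute rationally. Since $\epsilon$ is multiplicative, $\log\epsilon=\sum_{k\geq3}b_k\ch_k$ for some $b_k\in\pi_{2k}R\otimes\Q$.

Let $T=\T^2$ and $\zeta=(L_1-1)(L_2-1)\in\pi_0\ku(\B T)$. The determinant of $\zeta$ is trivial. So Theorem \ref{factor} trivializes $J(\beta\zeta)$ on $S^2\times\B T$, and the restriction of this trivialization to $S^2\times BT$ is the Thom class for $\sigma'$.

The bundle $\beta\zeta$ is pulled back from $(L_0-1)(L_1-1)(L_2-1)$ on $\B\T^3$, along $S^2=\mathbb{CP}^1\to\B\T$ in the first factor. By Theorem \ref{input}(i), $\pi_0$ of the Thom sheaf of the latter is the line bundle $\Theta$ on $C^3$ that appears in the theorem of the cube, or its inverse. Hence the Thom class for $\sigma'$ is the completion of a trivialization of $\Theta$ on $C_1\times C^2$, where $C_1=\Spec R^0(S^2)$. The Thom class for $\sigma$ is also such a completion, by the definition of the sigma orientation. Since $C^2$ is proper with geometrically integral fibres, the two trivializations differ by a unit on $C_1$. So $\epsilon(\beta\zeta)$ is pulled back from $S^2$. On the other hand,
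\[
\ch_k(\beta\zeta)=v\,\frac{(x_1+x_2)^{k-1}-x_1^{k-1}-x_2^{k-1}}{(k-1)!},
\]
where $v$ generates $H^2(S^2)$. For $k\geq3$ these are nonzero and have distinct positive degrees in $x_1,x_2$. Therefore all $b_k$ vanish.

{\em Step 2. On a chart $R$, the map $\delta$ is null.} Let $Q$ be a spectrum with no homotopy below degree $3$, which is rationally trivial and $K(1)$-acyclic at all primes. Then $Q$ is the sum of its $p$-localizations, and $R_{(p)}$ is $E(2)$-local. By (a), the chromatic fracture square and (b), there is an injection
\begin{equation}\label{inj}
[Q,gl_1R]\hookrightarrow\prod_p\,[Q,L_{K(2)}R].
\end{equation}
By (c) we may take for $Q$ the cofibre of $\Sigma^\infty K(\Z,3)\to\Sigma^3H\Z$. As $H\Z$ is $K(2)$-acyclic, $[Q,L_{K(2)}R]$ is the reduced $L_{K(2)}R$-cohomology of $K(\Z,3)$ in degree $-1$. This vanishes by (c), since $L_{K(2)}R$ is a finite product of Morava $E$-theories. So a map $\Sigma^3H\Z\to gl_1R$ is null as soon as the underlying map $K(\Z,3)\to GL_1R$ is null. For $\delta$ this holds by Step 1.

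{\em Step 3. Descent.} Put $\mathcal X(R)=\Map(\Sigma^3H\Z,gl_1R)$, so that $\mathcal X(\TMF)=\Tot\mathcal X(R^\bullet)$. By \eqref{inj}, $[\Sigma^kH\Q/\Z,gl_1R]=0$ for $k\geq3$. Also $\Hom(\Q,\pi_*R)=0$, because $R_0$ is finitely generated over $\Z$. Hence, for $t\geq1$,
\[
\pi_t\mathcal X(R)=[\Sigma^{3+t}H\Q,gl_1R]=\Ext(\Q,\pi_{t+4}R).
\]
The complex $\pi_{t+4}R^\bullet$ is zero or computes the cohomology of a line bundle on the moduli stack of elliptic curves. In positive degrees this cohomology has bounded exponent, as one sees from the affine Galois covers of levels $3$ and $4$. So $\Hom(\Q,-)$ and $\Ext(\Q,-)$ annihilate it. It follows that $H^s(\pi_t\mathcal X(R^\bullet))=0$ for all $s,t\geq1$. The Bousfield--Kan spectral sequence now shows that $\pi_0\mathcal X(\TMF)\to\pi_0\mathcal X(R^0)$ is injective. By Step 2, $\delta$ is null.
\end{proof}

\end{document}
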